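# The slow impact of a two-dimensional elastic disk: an asymptotic law for the coefficient of restitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy that a dissipationless elastic disk loses to its vibrations in a slow impact with an exponential wall. The result follows from the equations of elasticity with an error bound, and it holds uniformly up to the limit of a hard wall. The loss is of order $[\ln(c/v)]^{-2}$, and a soft wall reduces the contribution of each mode by a factor of Planck's form.

**Keywords:** impact, elastic disk, coefficient of restitution, Hertzian contact

## 1. Introduction

The outcome of a head-on collision is measured by the coefficient of restitution (COR)
$$e=-v_r/v,\tag{1}$$
where $v$ is the velocity of approach and $v_r$ that of rebound. In a body without internal friction, $1-e$ comes entirely from the vibrations left after the collision. Gerl and Zippelius [1] described this process for a disk of mass $M$ and radius $R$ by the Hamiltonian
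$$\mathcal H=\frac{p_0^2}{2M}+\sum_j\Big(\frac{P_j^2}{2M}+\frac M2\omega_j^2Q_j^2\Big)+V_0\int_{-\pi/2}^{\pi/2}\mathrm e^{-ay(\phi,t)}d\phi .\tag{2}$$
Here $Q_j$ are the amplitudes of the free modes, and $y$ is the height of the rim above the wall.

Kuninaka and Hayakawa [2] simulated (2) with $a=500/R$. They found that the COR decreases with $v$. At $v=0.001c$, where $c$ is the sound speed, the hysteresis almost vanished, but the force missed the Hertzian curve even at the turning point. They doubted that the model can describe slow impacts [2,3]. Later theories with viscosity gave $1-e\propto[\ln(c/v)]^{-1/2}$ [4,5].

The closest theory without viscosity is in Sec. V of [1]. Following Rayleigh's treatment of spheres [6], it assumes the Hertzian force and computes the vibrations which this force drives. An asymptotic quasi-static model of plane collisions is given in [7], and oscillations of the COR were seen in simulations of spheres [8]. These works do not bound the reaction of the vibrations on the contact. To our knowledge, even $e\to1$ for a disk and a hard wall has not been proved in the literature.

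In this paper we derive the COR and the force law of (2), with infinitely many modes and without a quasi-static assumption. Sections 2 and 3 give the model and the results. Section 4 treats the static contact. Section 5 analyzes a reduced model, §6 proves that the disk follows it, and §7 evaluates the energy loss. Sections 8 and 9 contain the discussion and the conclusion.

## 2. Model

We consider plane stress with Poisson's ratio $\sigma\in(-1,1)$. The radius, the density $\rho$ and Young's modulus $Y$ are set to 1, so that $c=\sqrt{Y/\rho}=1$ and $M=\pi$. All displacements are mirror symmetric about the vertical diameter. Put
$$\langle u,w\rangle=\frac1\pi\int u\cdot w,\qquad \mathcal A(u,w)=\frac1\pi\int\sigma_{ij}(u)\,\partial_jw_i,\qquad E(u)=\tfrac12\|\dot u\|^2+\tfrac12\mathcal A(u,u).$$
The symmetry excludes rotations, so Korn's inequality gives $\|\nabla u\|^2\le C\mathcal A(u,u)$. The vertical unit vector $\hat y$ and the modes $\psi_j$ form an orthonormal basis. The advance of the center of mass is $h=-\langle u,\hat y\rangle$.

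We measure $\phi$ from the lowest point $O$ and label the rim by $x=2\sin(\phi/2)$. Then $y=x^2/2+u_y$. Let $\beta_j(x)$ be the vertical component of $\psi_j$ on the rim, and let $b_j=\beta_j(0)$.

A change of $V_0$ only translates the wall, so we take $V_0=(\pi/2)^{1/2}a^{-3/2}$. The equation of motion is
$$\langle\ddot u,w\rangle+\mathcal A(u,w)=\int p\,w_y\,dx,\qquad p=\frac{\mathrm e^{-ay}}{\sqrt{2\pi a(1-x^2/4)}}.\tag{3}$$
Integrals over $x$ run over $|x|\le\sqrt2$ unless stated otherwise. The energy $E(u)+a^{-1}\int p\,dx$ is conserved. Since $\ddot h=-\int p\,dx<0$, the limit $e=-\dot h(\infty)/v$ exists. The two parameters of the problem are
$$L=\ln(1/v),\qquad \alpha=av .$$

The disk starts at any time $t_0\le-L/\alpha$ with $h=vt_0$ and no internal motion. That is, $\dot u=-v\hat y$, and the deformation minimizes the potential energy at this $h$.

To have solutions regular enough for our calculation, we replace $\mathrm e^{-ay}$ for $y<-n$ by its cubic Taylor polynomial at $y=-n$. The depth $n$ is any sufficiently large number, given $a$, $v$ and $t_0$. This changes the wall only for penetrations of many radii. We calculate with (3), and treat the replacement and the existence of solutions in the Appendix.

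Throughout, $\alpha_0>0$ is fixed. The constants in $C$, $O(\cdot)$ and $\lesssim$ depend only on $\sigma$ and $\alpha_0$.

## 3. Results

We first give the COR.

**Theorem 1.** *For all sufficiently small $v$ and all $a\ge\alpha_0/v$,*
$$1-e=\frac2{L^2}\sum_j\frac{b_j^2}{\omega_j^4}\,\frac{2\pi k_j}{\mathrm e^{2\pi k_j}-1}\,\cos^2\theta_j+O\Big(\frac{(\ln L)^{3/2}}{L^{5/2}}\Big),\tag{4}$$
*where $k_j=\omega_j/\alpha$ and*
$$\theta_j=\frac\pi2\omega_j\sqrt L+k_j\big[\ln(2\omega_j\sqrt L)-1\big]-\arg\Gamma(1+ik_j).$$

The error is uniform in $a$. We may therefore pass to the hard wall by letting $n\to\infty$ and then $a\to\infty$ at fixed $v$.

**Corollary.** *Every hard-wall limit value of $e$ satisfies*
$$1-e=\frac1{L^2}\sum_j\frac{b_j^2}{\omega_j^4}\big[1+\cos(\pi\omega_j\sqrt L)\big]+O\Big(\frac{(\ln L)^{3/2}}{L^{5/2}}\Big).\tag{5}$$
*This COR is not monotone on any interval $0<v<v_0$, and $\limsup_{v\to0}L^2(1-e)=2C_\sigma$, where*
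$$C_\sigma=\frac{5(1-\sigma)^2}{24}+\frac{(3-\sigma)^2}4\Big(\frac{\pi^2}6-\frac{19}{12}\Big)+\frac{(1+\sigma)^2}4\Big(\frac{\pi^2}6-\frac13\Big).\tag{6}$$

For $\sigma=1/3$, $C_\sigma=(20\pi^2-155)/54\simeq0.785$.

We next give the force law. Let $q$ denote the force per unit mass, and define
$$H(q)=q(\ln a+c_0)-\frac1a\ln\Gamma(aq),\qquad c_0=-\frac{5+\sigma}4 .\tag{7}$$
This function increases on the range $0<q\le v$ that we use.

**Theorem 2.** *Under the same assumptions, let $h_0$ solve the conservative equation $\ddot h_0=-q_0$, $h_0=H(q_0)$, with $\dot h_0(-\infty)=v$. For a suitable origin of its time,*
$$\sup_{t\ge t_0}|\dot h-\dot h_0|\lesssim vL^{-3/2}\sqrt{\ln L}.$$

As $a\to\infty$, (7) becomes the Hertzian law $h=q[\ln(1/q)-(1+\sigma)/4]$ for the center of mass.

## 4. Static contact

### 4.1 Response of the disk

Apply Agmon's inequality $\|w\|_\infty^2\lesssim\|w\|\,\|w\|_{H^2}$ and elliptic regularity to $w=\sum_{\omega_j\le\Lambda}\beta_j(x)\psi_j$. For $\Lambda\ge2$ this gives the first of the bounds
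$$\sum_{\omega_j\le\Lambda}\beta_j(x)^2\lesssim\Lambda^2,\qquad\sum_{\omega_j\le\Lambda}\frac{\beta_j(x)^2}{\omega_j^2}\lesssim\ln\Lambda,\qquad\sum_{\omega_j>\Lambda}\frac{\beta_j(x)^2}{\omega_j^4}\lesssim\Lambda^{-2}.\tag{8}$$
The other two follow by dyadic summation. The number of modes below $\Lambda$ and their $C^2$ norms are bounded by powers of $\Lambda$.

The static response to an even load $f$ is $Gf=\sum_j\omega_j^{-2}(\int f\beta_j\,dx)\psi_j$. It has zero mean, and the load is balanced by a uniform body force. On the rim,
$$(Gf)_y(x)=\int\big[-2\ln|x-x'|+c(x,x')\big]f(x')\,dx',\tag{9}$$
$$c(x,x')=-\cos\phi\cos\phi'+\tfrac{1+\sigma}4(1-\cos2\phi-\cos2\phi').$$
In particular $c(0,0)=c_0$.

To obtain (9), expand the vertical traction in $\cos l\phi$.

- For $l\ge2$ we use the Kolosov–Muskhelishvili formulas [9]. The complex tractions $\mathrm e^{il\phi}$ and $\mathrm e^{-il\phi}$ have compliances $(3-\sigma)/l$ and $(1+\sigma)/l$. Hence the vertical displacement is $(2/l)\cos l\phi$ plus a constant.
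- For $l=1$ the stress is uniform, and the vertical displacement is $\cos\phi$.
- The traction $\hat y/2$ with body force $-\hat y$ gives the displacement $\frac{1+\sigma}4(-2x_1x_2,\ 3x_1^2+x_2^2-1)$ in centered Cartesian coordinates.

Reciprocity with the last solution fixes the constants. Summation gives the kernel $-2\ln|2\sin\frac{\phi-\phi'}2|+c$. This acts on even loads as (9), because $4\sin\frac{\phi-\phi'}2\sin\frac{\phi+\phi'}2=x^2-x'^2$.

### 4.2 Pressure profile

For $P>0$ put
$$\Phi(z)=\int_0^\infty k^{P-1}\mathrm e^{-k^2/2+ikz}dk,\qquad \mu_P(s)=\frac{\Gamma(P)\,\mathrm e^{-s^2/2}}{\sqrt{2\pi}\,|\Phi(s)|^2}.$$
The function $\mu_P/P$ is the Askey–Wimp–Kerov probability density. It satisfies $\int_{\mathbb R}\mu_P(s)(z-s)^{-1}ds=-\Phi'(z)/\Phi(z)$ for $\operatorname{Im}z>0$ [10]. Integrate this relation, use $\Phi(iz)\sim\Gamma(P)z^{-P}$ as $z\to+\infty$, and take real parts on the real axis. The result is
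$$\ln\mu_P(s)+\frac{s^2}2-2\int_{\mathbb R}\ln|s-s'|\,\mu_P(s')\,ds'=-\ln\big(\sqrt{2\pi}\,\Gamma(P)\big).$$
This equation is known from log-gases and the Toda chain [11]. It shows that the profile $p_q(x)=a^{-1/2}\mu_{aq}(\sqrt a\,x)$, which has total mass $q$, obeys
$$-\frac1a\ln\big(\sqrt{2\pi a}\,p_q\big)=\frac{x^2}2-2\int_{\mathbb R}\ln|x-x'|\,p_q(x')\,dx'+c_0q-H(q).\tag{10}$$
By (3) and (9), this is the condition of static contact near $O$ at $h=H(q)$.

We need bounds that remain valid as $P\to\infty$, where the profile becomes the Hertzian semicircle.

**Lemma 1.** *For all $P>0$ and real $s$:*

(a) $s\,\partial_s\mu_P\le0$ *and* $0<\partial_P\ln\mu_P\le2/P+\ln_+(2s^2/P)$;

(b) $P\partial_P\mu_P+\frac12s\,\partial_s\mu_P\le\mu_P$;

(c) $\mu_P\le\min(\sqrt P,\ \mathrm e^{3P-s^2/3})$;

(d) $|\partial_P^2\mu_P|\lesssim(1+1/P)^{3/2}\,|P-s^2/4|^{-3/2}$.

*Proof.* In terms of the parabolic cylinder function, $\Phi(s)=\Gamma(P)\mathrm e^{-s^2/4}D_{-P}(-is)$. The diagonal Green function of $-\partial_z^2+z^2/4-1/2+P$ is $\Gamma(P)D_{-P}(z)D_{-P}(-z)/\sqrt{2\pi}$. It is also the Laplace transform of Mehler's kernel. Continuing to $z=is$, we get
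$$\frac1{\mu_P(s)}=\sqrt{2\pi}\int_0^\infty g\,\mathrm e^{f}d\tau,\qquad g=(1-\mathrm e^{-2\tau})^{-1/2},\qquad f=-P\tau+\frac{s^2}2\tanh\frac\tau2 .$$
Here $g$ decreases and $g\ge\max(1,(2\tau)^{-1/2})$, while $f$ is concave with $f(0)=0$. A bar denotes the average with weight $g\mathrm e^f$.

(a) The first claim is immediate, and $\partial_P\ln\mu_P=\bar\tau$. The bound on $\bar\tau$ holds because $f'\le-P/2$ for $\tau\ge\ln_+(2s^2/P)$.

(b) The left side equals $-\bar f\mu_P$. Concavity gives $f\ge\tau f'$, and integration by parts gives $-\overline{\tau f'}=1+\overline{\tau g'/g}\le1$.

(c) Use $g\mathrm e^f\ge(2\tau)^{-1/2}\mathrm e^{-P\tau}$ for the first bound. Keep only $2\le\tau\le3$ for the second.

(d) We have $|\partial_P^2\mu_P|=\mu_P|2\bar\tau^2-\overline{\tau^2}|\le\mu_P\overline{\tau^2}$. Define $\tau_*$ by $f(\tau_*)=-1$, and put $f_m=\max f\ge0$. By concavity and Jensen's inequality, the integral over $[0,\tau_*]$ is at least $g(\tau_*)\tau_*\mathrm e^{f_m/2-1}$. Beyond $\tau_*$ we have $f\le-\tau/\tau_*$. Thus $\overline{\tau^2}\lesssim\tau_*^2$ and $|\partial_P^2\mu_P|\lesssim\tau_*^{3/2}\mathrm e^{-f_m/2}$.

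With $B=s^2/4-P$, it remains to show that $|B|\tau_*\lesssim(1+1/P)(1+f_m)^2$.

- If $B\le0$, then $f\le B\tau$ gives $|B|\tau_*\le1$.
- If $B>0$ and $\tau_*\le4$, write $f=B\tau-s^2f_1(\tau)$. The function $f_1$ is strictly convex and vanishes cubically at 0. So $f_1(\tau/2)\le c_1f_1(\tau)$ on $[0,4]$ with some $c_1<1/2$. Hence $f_m\ge f(\tau_*/2)\ge(\frac12-c_1)B\tau_*-c_1$.
- If $B>0$ and $\tau_*>4$, then $P\tau_*\le1+s^2/2$ and $f_m\ge f(2)\ge s^2/8-1/2$. Since $B\le s^2/4$, the claim follows. ∎

## 5. Reduced model

We keep the dynamics of the modes below a cutoff $\Lambda$ and treat the others statically. Put
$$\Lambda=L^8,\qquad\varepsilon=v/\Lambda,\qquad q_1=\varepsilon/L,\qquad\bar q=v/\sqrt L .$$
A primed sum runs over $\omega_j\le\Lambda$. Let $S=\sum'b_j^2/\omega_j^2\lesssim\ln L$, $H_\Lambda=H-Sq$ and $\kappa=1/H_\Lambda'$.

The standard bounds $(\ln\Gamma)'(1+P)=\ln(1+P)+O(1)$ and $0<(\ln\Gamma)''(P)\le P^{-1}+P^{-2}$ give, for $0<q\le v$,
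$$H_\Lambda'\ge\frac1{aq}+\frac L2,\qquad0<\frac{d\kappa}{dq}\le\frac\kappa q .\tag{11}$$
For $q_1\le q\le v$ they also give
$$H_\Lambda=H_0+O(q\ln L),\qquad H_\Lambda'=H_0'+O(\ln L),\qquad H_0(q):=Lq+\frac{\ln(aq)}a .\tag{12}$$

The reduced model is
$$\ddot h_*=-q,\qquad\ddot Q_j+\omega_j^2Q_j=b_jq,\qquad\delta:=h_*-\eta=H_\Lambda(q),\qquad\eta=\sum\nolimits'b_jQ_j .\tag{13}$$
It starts at $t_1=H_\Lambda(q_1)/v$ with $h_*=vt_1$, $\dot h_*=v$ and $Q_j=\dot Q_j=0$. By (12), $t_1>t_0$ and $|t_1|\lesssim\ln L$. Define $D^2=\sum'(\ddot Q_j^2+\omega_j^2\dot Q_j^2)$.

**Lemma 2.** *The force $q$ first returns to $q_1$ at a time $t_2=t_1+O(\sqrt L)$, with $\dot h_*(t_2)<-v/2$. On $[t_1,t_2]$,*
$$q\le2\bar q,\quad|\dot q|\lesssim\frac vL,\quad D\lesssim\frac{v\sqrt{\ln L}}L,\quad|\dot\eta|\lesssim\frac{v\ln L}L,\quad\int|\dot\kappa|\,dt\lesssim\frac1L .$$
*The interval consists of three successive stages. In the first $\dot\delta\ge v/4$, in the second $q\ge\bar q/2$, and in the third $\dot\delta\le-v/4$.*

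*Proof.* The model conserves the energy
$$\tfrac12\dot h_*^2+\tfrac12\sum\nolimits'(\dot Q_j^2+\omega_j^2Q_j^2)+\int_{q_1}^q q'H_\Lambda'(q')\,dq'=\tfrac12v^2 .\tag{14}$$
So $|\dot h_*|\le v$ and $q\le2\bar q$ as long as $q\ge q_1$. Initially $D\lesssim\Lambda q_1=v/L$ by (8).

Consider an interval starting at $t_1$ on which $q\ge q_1$ and $D\le vL^{-3/4}$. There $|\dot\eta|\le\sqrt S\,D\le v/4$, so $|\dot q|=\kappa|\dot\delta|\lesssim v/L$. The sum in (14) is $O(D^2+Sq^2)=o(v^2)$.

Since $\dot h_*$ decreases, we may define the stages by $\dot h_*>v/2$, $|\dot h_*|\le v/2$ and $\dot h_*<-v/2$. In the first and third, $\delta$ moves monotonically with speed at least $v/4$ through a range $O(v\sqrt L)$. These stages therefore last $O(\sqrt L)$, and in each of them $\kappa\le2/L$ is monotone.

In the second stage, (12) and (14) give $q\ge\bar q/2$. It therefore lasts at most $2\sqrt L$, and $\int|\dot q|q^{-1}dt\lesssim1$ over it. With (11), we obtain $\int|\dot\kappa|\,dt\lesssim1/L$ over all stages.

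From $\dot q=\kappa(\dot h_*-\dot\eta)$ and $\frac d{dt}\frac12D^2=\dot q\,\ddot\eta$ we get
$$\frac d{dt}\Big[\tfrac12D^2+\kappa\big(\tfrac12\dot\eta^2-\dot h_*\dot\eta\big)\Big]=\dot\kappa\big(\tfrac12\dot\eta^2-\dot h_*\dot\eta\big)+\kappa q\dot\eta .$$
Since $\int q\,dt\le2v$, this yields $\sup D^2\lesssim(v/L)^2+(v/L)\sqrt S\sup D$. Thus $D\lesssim v\sqrt{\ln L}/L$. This improves the assumed bound, so by continuity all the estimates hold up to $t_2$. ∎

## 6. Comparison with the elastic disk

### 6.1 Approach to the wall

For any free motion $u^f$ of the disk, (3) gives
$$\frac d{dt}\Big[E(u-u^f)+\frac1a\int p\,dx\Big]=-\int p\,\dot u^f_y\,dx.\tag{15}$$
Let $\mathcal F$ denote the bracket for $u^f=-vt\hat y$.

**Lemma 3.** *We have*
$$\mathcal F(t_1)\le\frac{q_1}a+C\varepsilon^2,\qquad0\le vt_1-h(t_1)\lesssim\varepsilon,\qquad0\le v-\dot h(t_1)\lesssim\varepsilon,$$
*and*
$$\int_{\min(0,t_1)}^{t_2}dt\int x^2p\,dx\le v^{3/2}L^C.\tag{16}$$

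*Proof.* By (15), $0\le\dot{\mathcal F}=v\int p\,dx\le\alpha\mathcal F$ and $0\le v-\dot h\le\mathcal F/v$. At $t_0$, $\mathcal F$ is at most its value for the undeformed disk. Hence
$$\mathcal F(t)\le a^{-2}\mathrm e^{\alpha t}(1+C/a).\tag{17}$$
In particular the total energy is $v^2/2+O(v^3)$.

Integration of $\|\dot u+v\hat y\|\le\sqrt{2\mathcal F}$ gives $\|u+vt\hat y\|\lesssim v$ for $t\le0$. So $\|u\|\le vL^C$ on the interval in (16). Now integrate
$$\frac d{dt}\langle u,\dot u\rangle=\|\dot u\|^2-\mathcal A(u,u)+\int p\,(y-x^2/2)\,dx$$
and use $py\lesssim a^{-3/2}\lesssim v^{3/2}$. This proves (16).

Suppose first that $a\varepsilon\le1$. Then (12) gives $\mathrm e^{\alpha t_1}=aq_1(1+O(a\varepsilon))$. The claims follow from (17) and its time integral.

Suppose next that $a\varepsilon>1$. For $t\le0$, (17) gives $\mathcal F\lesssim\varepsilon^2$ and $vt-h\lesssim\varepsilon$. If $t_1>0$, then $t_1\le3/\Lambda$ by (12). Take a smooth cutoff $\vartheta$ equal to 1 within distance $1/\Lambda$ of $O$ and to 0 beyond $2/\Lambda$, with $\|\vartheta\|\lesssim1/\Lambda$ and $\|\nabla\vartheta\|\lesssim1$. Testing the equation for $u+vt\hat y$ with $\vartheta\hat y$ gives
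$$\int_0^{t_1}dt\int\vartheta p\,dx\lesssim\Lambda^{-1}\sqrt{\mathcal F(t_1)}.$$
The remaining impulse is at most $v^{3/2}L^C$ by (16). Hence $\mathcal F(t_1)\lesssim\varepsilon^2+\varepsilon\sqrt{\mathcal F(t_1)}$. So $\mathcal F(t_1)\lesssim\varepsilon^2$, and the claims follow. ∎

### 6.2 Approximate displacement

Let $G^>$ be the part of $G$ with $\omega_j>\Lambda$. On $[t_1,t_2]$ define
$$u_*=-h_*\hat y+\sum\nolimits'Q_j\psi_j+G^>p_q,\qquad U=u-u_* .$$

Put $\ell=v^{1/8}$. Lemma 1(c) gives $p_q\le\mathrm e^{-ax^2/4}$ for $|x|\ge\ell$, and $a\ell^2\gtrsim a^{3/4}$. With Lemma 1(a), the tails of $p_q$ and $\partial_qp_q$ in $|x|\ge\ell$ are therefore $O(v^{10})$, even after multiplication by fixed powers of $a$ and $x$.

The field $u_*$ satisfies the linear equation in (3) with load $p_q$ and an extra body force
$$\varrho=\ddot q\,G^>\partial_qp_q+\dot q^2G^>\partial_q^2p_q+\Big(q-\int p_q\,dx\Big)\hat y+\sum\nolimits'\Big(qb_j-\int p_q\beta_j\,dx\Big)\psi_j .$$
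The last two terms have norm at most $v\ell^2L^C$, since $\beta_j$ is even. As $\partial_qp_q$ is a probability density on $\mathbb R$, (8) gives $\|G^>\partial_qp_q\|\lesssim1/\Lambda$.

For the second term let $\Theta(x)=\int_0^x\partial_q^2p_q\,dx'$, which vanishes at infinity. Integrate Lemma 1(d) from 0 inside the contact and from infinity outside it. With $\xi=|x|/(2\sqrt q)$, this gives
$$|\Theta|\le L^Cq^{-1}|1-\xi|^{-1/2}(1+\xi)^{-3/2}.$$
Thus $\|\Theta\|_{L^{3/2}}+|\Theta(\sqrt2)|\le L^Cq^{-2/3}$. Traces of $H^2$ fields lie in $W^{1,3}$, so integration by parts and duality give $\|G\partial_q^2p_q\|\le L^Cq^{-2/3}$.

Finally, $\ddot q=\dot\kappa\dot\delta-\kappa(q+\ddot\eta)$ and $|\ddot\eta|\lesssim\Lambda D$. Altogether,
$$\|\varrho\|\lesssim\kappa D+\Lambda^{-1}(v|\dot\kappa|+\kappa q)+v^{5/4}L^C.\tag{18}$$

We also need the error in the wall law. Define $m$ by
$$p=p_q\,\mathrm e^{-a\zeta},\qquad\zeta=U_y+m .$$
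Put $c_\Lambda(x,x')=c(x,x')-\sum'\omega_j^{-2}\beta_j(x)\beta_j(x')$. Equations (9), (10) and (13) give
$$\begin{aligned}m={}&\sum\nolimits'Q_j[\beta_j(x)-b_j]+\int[c_\Lambda(x,x')-c_\Lambda(0,0)]\,p_q\,dx'+\frac{\ln(1-x^2/4)}{2a}\\&+\int_{|x'|>\sqrt2}[2\ln|x-x'|-c_\Lambda(0,0)]\,p_q\,dx'.\end{aligned}$$
The functions $\beta_j$ and $c_\Lambda$ are smooth and even in each variable, and the last integral is a tail. Hence
$$|m|+|\dot m|+\mathbf 1_{|x|\le1}|x\,\partial_xm|\le vL^C(x^2+\ell^2).\tag{19}$$

### 6.3 Stability

Let $\Psi(\zeta)=(\mathrm e^{-a\zeta}-1+a\zeta)/a\ge0$, so that $p-p_q=-p_q\Psi'(\zeta)$.

**Lemma 4.** *On $[t_1,t_2]$,*
$$\mathcal E_0:=E(U)+\int p_q\Psi(\zeta)\,dx\lesssim v^2L^{-3}\ln L .$$

The quantity $\mathcal E_0$ is a relative energy in the sense of Dafermos [12]. Its direct growth rate, $\sup_x\partial_t\ln p_q$, diverges as $a\to\infty$ because the edge of the contact moves. We therefore differentiate in a frame that expands with the contact, using a dilation multiplier of Morawetz type [13].

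*Proof.* **Initial value.** At $t_1$ we have $u+vt\hat y=U+G^>p_q$, for the displacements and for the velocities. From (9) and $p_q\le\sqrt q$ we get $\mathcal A(Gp_q,Gp_q)\lesssim Lq^2$. So $E(G^>p_q)\lesssim\varepsilon^2$ at both $t_1$ and $t_2$. At $t_1$ it follows that
$$E(U)\le E(u+vt\hat y)+C\varepsilon\sqrt{E(U)} .$$
Moreover,
$$\int p_q\Psi\,dx=\frac1a\int(p-p_q)\,dx+\mathcal A(Gp_q,U)+\int p_q\,(h_*-h+m)\,dx .$$
Add these relations and use Lemma 3 and (19). The terms $q_1/a$ cancel, leaving $\mathcal E_0\lesssim\varepsilon^2+\varepsilon\sqrt{\mathcal E_0}$. Thus $\mathcal E_0(t_1)\lesssim\varepsilon^2$.

**Expanding frame.** Let $\chi$ be a smooth nonincreasing function of the distance $d$ from $O$. We take $\chi=1$ for $d\le\ell$, $\chi=0$ for $d\ge\sqrt\ell$, and $d\,|\chi'(d)|\lesssim1/L$. With $r$ the distance from the center, put
$$X=\chi\,[x\,\partial_x+(r-1)\partial_r].$$
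This field is tangent to the rim, where $d=|x|$. It satisfies $|X|\lesssim v^{1/16}$ and $\partial_jX_k=\chi\delta_{jk}+O(1/L)$. Define
$$\lambda=\frac{\max(\dot q,0)}{2q},\qquad\mathcal D=\partial_t+\lambda X\cdot\nabla,\qquad\mathcal E=\mathcal E_0+\lambda\langle\dot U,X\cdot\nabla U\rangle .$$
Lemma 2 and the formula for $\ddot q$ give $\lambda+\int|\dot\lambda|\,dt\le L^C$. In particular $\mathcal E=\mathcal E_0[1+O(v^{1/16}L^C)]$.

Testing the equation for $U$ with $\mathcal DU$ gives
$$\begin{aligned}\dot{\mathcal E}={}&\dot\lambda\langle\dot U,X\cdot\nabla U\rangle-\frac\lambda2\langle\dot U,\dot U\operatorname{div}X\rangle-\lambda\mathcal A(U,X\cdot\nabla U)-\langle\varrho,\mathcal DU\rangle\\&+\int\big[\dot p_q+\lambda\,\partial_x(\chi xp_q)\big]\Psi\,dx+\int(p_q-p)\,\mathcal Dm\,dx .\end{aligned}\tag{20}$$

**Bulk terms.** The second term of (20) is at most $C\lambda E(U)/L$, because $\operatorname{div}X\ge-C/L$. For the third, integration by parts gives
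$$\mathcal A(U,X\cdot\nabla U)=\frac1\pi\int\sigma_{ij}(U)\big[\partial_kU_i\,\partial_jX_k-\tfrac12\partial_jU_i\operatorname{div}X\big].$$
In two dimensions the part $\chi\delta_{jk}$ cancels, so this is $O(E(U)/L)$.

**Boundary terms.** For $|x|\le\ell$, the square bracket in (20) is at most $3\lambda p_q$. This follows from Lemma 1(b) when $\dot q>0$, and from $\partial_qp_q>0$ otherwise.

For $|x|>\ell$, Lemma 1(a) bounds the bracket by $avL^Cp_q$. There we use $ap_q\Psi\le p+ap_q|\zeta|$, whose last term is a tail. By (16), the time integral of this part is at most $vL^C\ell^{-2}v^{3/2}=v^{9/4}L^C$.

The last term of (20) obeys the same integrated bound. This follows from (16), (19) and $\iint(p+p_q)\,dx\,dt\lesssim v$.

**Integration.** We have shown that
$$\dot{\mathcal E}\le(3\lambda+\lambda_1)\mathcal E+C\|\varrho\|\sqrt{\mathcal E}+\mathcal R,$$
where $\lambda_1,\mathcal R\ge0$, $\int\lambda_1dt=o(1)$ and $\int\mathcal R\,dt\le v^{9/4}L^C$.

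Put $W(t)=\exp(\frac32\int_t^{t_2}\lambda\,dt')$. By Lemma 2, $W\lesssim(\bar q/q)^{3/4}\le L^{51/8}$ in the first stage, and $W\lesssim1$ afterwards. Gronwall's inequality and (18) give
$$\sup\sqrt{\mathcal E}\lesssim L^{51/8}\varepsilon+\sup D\int W\kappa\,dt .$$
The first term is $vL^{-13/8}$. In the first stage $\kappa\,dt\le4\,dq/v$, so this stage contributes $O(\bar q/v)=O(L^{-1/2})$ to the integral. The other stages contribute $O(\sqrt L/L)$. The bound on $D$ completes the proof. ∎

### 6.4 After the rebound

Let $u^f$ be the free motion that continues $-h_*\hat y+\sum'Q_j\psi_j$ from $t_2$. By (8), its vibrational velocity on the rim is at most $C\sqrt{\ln L}\,(D(t_2)+\Lambda q_1)=o(v)$ at all times. Hence $\dot u^f_y>0$, and the bracket in (15) decreases.

At $t_2$ we use Lemma 4, the bound $E(G^>p_q)\lesssim\varepsilon^2$, and the elementary inequality $p\le2ap_q\Psi+2p_q$. We obtain
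$$E(u-u^f)+\frac1a\int p\,dx\lesssim v^2L^{-3}\ln L\qquad\text{for all }t\ge t_2 .\tag{21}$$

## 7. Force law and energy loss

### 7.1 Motion of the center of mass

Let $K$ be the inverse of either $H$ or $H_0$. In the range used, it is increasing and convex, with $K'\le2/L$. Let $h_0$ solve $\ddot h_0=-K(h_0)=:-q_0$ with incoming speed $v$, and let it pass through $vt_1$ at time $t_1$ on the way in. Then $q_0(t_1)\le2q_1$, and conservation of energy gives $\dot h_0(t_1)=v+O(\varepsilon)$.

The reduced model has $q=K(h_*-\gamma)$, where $\gamma=\eta+H_\Lambda(q)-K^{-1}(q)$. Since $t_2-t_1\lesssim\sqrt L$, Gronwall's inequality gives
$$|h_*-h_0|+\sqrt L\,|\dot h_*-\dot h_0|\lesssim\sup|\gamma|+\varepsilon\sqrt L\qquad\text{on }[t_1,t_2].\tag{22}$$

*Proof of Theorem 2.* For $K=H^{-1}$ we have $\gamma=\eta-Sq=-\sum'b_j\ddot Q_j/\omega_j^2=O(D)$. So (22) and Lemma 4 prove the claim on $[t_1,t_2]$.

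Before $t_1$, both velocities are $v+O(\varepsilon)$ by monotonicity and Lemma 3. After $t_2$, both are within the stated error of $-v$. For $\dot h$ this follows from (14) and (21). For $\dot h_0$ it follows from (22) at $t_2$, because $\dot h_0$ decreases to $-v$. ∎

### 7.2 Spectrum of the force

Now take $K=H_0^{-1}$. By (12) and Lemma 2, $|\gamma|+\sqrt L\,|\dot\gamma|\lesssim v\ln L/\sqrt L$. Write
$$\dot q-\dot q_0=K'(h_*-\gamma)(\dot h_*-\dot h_0-\dot\gamma)+[K'(h_*-\gamma)-K'(h_0)]\,\dot h_0 .$$
Here $K'$ is monotone and bounded by $1/L$, and $h_0$ has one turning point. So the last term has $L^1$ norm at most $4L^{-1}\sup|h_*-\gamma-h_0|$. With (22) we get $\int_{t_1}^{t_2}|\dot q-\dot q_0|\,dt\lesssim vL^{-3/2}\ln L$.

The variation of $q_0$ outside $[t_1,t_2]$ is $q_0(t_1)+q_0(t_2)$, which obeys the same bound. Integration by parts now gives
$$\int_{t_1}^{t_2}q\,\mathrm e^{i\omega t}dt=\hat q_0(\omega)+O\Big(\frac{v\ln L}{\omega L^{3/2}}\Big),\qquad\hat q_0(\omega)=\int_{\mathbb R}q_0\,\mathrm e^{i\omega t}dt .\tag{23}$$

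Only $|\hat q_0|$ will matter, so we move the turning point to $t=0$. Put $\nu=Laq_0$ and $A=\alpha\sqrt L$. For $t<0$, conservation of energy reads
$$\Big(1+\frac1\nu\Big)\frac{\dot\nu}\alpha=\frac{\dot h_0}v=\sqrt{1-\frac{\nu^2+2\nu}{A^2}} .\tag{24}$$
Its solution is
$$-t=\sqrt L\arccos\frac{1+\nu}{\sqrt{1+A^2}}+\frac1\alpha\operatorname{arcosh}\frac{A^2/\nu-1}{\sqrt{1+A^2}} .$$
Thus $\alpha(t+T)-\ln\nu\to0$ as $t\to-\infty$, where
$$T=\frac\pi2\sqrt L+\frac{\ln(2A)-1}\alpha+O(1/L).$$

Let $\kappa_0=K'(h_0)=\nu/[L(1+\nu)]$, so that $\ddot q_0=\dot\kappa_0\dot h_0-\kappa_0q_0$. The function $\kappa_0q_0$ has total variation $O(vL^{-3/2})$. For $\omega\ge\min_j\omega_j$ we therefore have
$$-\omega^2\hat q_0=\frac{2v}L\operatorname{Re}\int_{t<0}\frac{\dot h_0}v\,\mathrm e^{i\omega t}\frac{d\nu}{(1+\nu)^2}+O(vL^{-3/2}).\tag{25}$$

Define $\tilde\nu(t)$ by $\tilde\nu+\ln\tilde\nu=\alpha(t+T)$. For $\nu\le A/2$, (24) gives
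$$0\le\tilde\nu-\nu+\ln(\tilde\nu/\nu)\lesssim(1+\nu)^3/A^2 .$$
Hence $0\le\ln(\tilde\nu/\nu)\lesssim(1+\nu)^2/A^2$. At equal times, the measure in (25) thus agrees with $d\tilde\nu/(1+\tilde\nu)^2$ up to a relative error $O((1+\nu)^2/A^2)$. This error integrates to $O(1/A)$, and the remaining tails of both measures are also $O(1/A)$.

The integral in (25) is therefore $\mathrm e^{-i\omega T}J(\omega/\alpha)+O(L^{-1/2})$, where
$$J(k)=\int_0^\infty\frac{\nu^{ik}\mathrm e^{ik\nu}}{(1+\nu)^2}\,d\nu=\Gamma(1+ik)\,k^{-ik}\mathrm e^{-\pi k/2}.$$
To evaluate $J$, rotate the path to the positive imaginary axis and integrate by parts with the primitive $\nu/(1+\nu)$. This leaves $-ik\int\nu^{ik}\mathrm e^{ik\nu}d\nu$, which is Euler's integral. Since $|\Gamma(1+ik)|^2=\pi k/\sinh\pi k$, we have $|J(k)|^2=2\pi k/(\mathrm e^{2\pi k}-1)$. Inserting $T$, we find
$$|\hat q_0(\omega_j)|=\frac{2v}{L\omega_j^2}\,|J(k_j)\cos\theta_j|+O\Big(\frac v{\omega_jL^{3/2}}\Big).\tag{26}$$

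### 7.3 Coefficient of restitution

*Proof of Theorem 1.* The vibrational energy of $u^f$ is
$$E_f=\frac12\sum\nolimits'b_j^2\Big|\int_{t_1}^{t_2}q\,\mathrm e^{i\omega_jt}dt\Big|^2 .$$
Let $\Sigma$ be the sum in (4), which is bounded by (8). Equations (23), (26), (8) and the triangle inequality give
$$\sqrt{2E_f}=\frac{2v}L\sqrt\Sigma+O\big(vL^{-3/2}(\ln L)^{3/2}\big).$$
By (21), the same formula holds for the vibrational energy of $u$ at all $t\ge t_2$, and the wall energy is $O(v^2L^{-3}\ln L)$. The total energy is $v^2/2+O(v^3)$. Hence
$$1-e^2=4L^{-2}\Sigma+O\big(L^{-5/2}(\ln L)^{3/2}\big).$$
Since $e>0$ by (21), this proves (4). ∎

*Proof of the Corollary.* As $a\to\infty$, each $k_j\to0$, and dominated convergence gives (5).

The sum $\sum b_j^2/\omega_j^4$ is the squared norm of the response to a unit point load. This is Michell's problem of a heavy disk on a point support [14]. Place the load at $z=1$ in the complex plane. The part of the traction with zero mean has the Kolosov potential $z/4+\sum_{l\ge2}z^l/(2l)$. Adding the uniform-load solution of §4.1 and removing the mean gives the displacement
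$$\frac{1-\sigma}2(z+z^2)+\frac{3-\sigma}2\sum_{l\ge3}\frac{z^l}l+\frac{1+\sigma}2\sum_{l\ge1}\Big(\frac1l+1-|z|^2\Big)\bar z^{\,l}.$$
The terms are orthogonal, and
$$\sum_{l\ge3}\frac1{l^2(l+1)}=\frac{\pi^2}6-\frac{19}{12},\qquad\sum_{l\ge1}\int_0^1\xi^l\Big(\frac1l+1-\xi\Big)^2d\xi=\frac{\pi^2}6-\frac13 .$$
So $\sum b_j^2/\omega_j^4=C_\sigma$.

Write the sum in (5) as $Z(\sqrt L)$. The function $Z$ is even, nonconstant and uniformly almost periodic, with maximum $Z(0)=2C_\sigma$. There are thus $s_i\to\infty$ with $Z(s_i+\cdot)\to Z$ uniformly, which gives the upper limit.

Fix $s>0$ with $Z(s)<Z(0)$. For large $i$, the loss at $\sqrt L=s_i$ exceeds the loss at $\sqrt L=s_i-s$. The slower impact then has the smaller COR. As $e\to1$, the COR cannot be monotone. ∎

## 8. Discussion

The method of [1,6], applied to a half-sine force of duration $\pi\sqrt L$, leads formally to the sum in (5). Our proof shows that the reaction of the vibrations does not change this term. It also excludes the viscous law $1-e\propto L^{-1/2}$ for the model (2) in the range $avR/c\ge\alpha_0$.

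Exponential suppression of vibrational excitation by a soft repulsion goes back to Landau and Teller [15]. Equation (4) gives the crossover from such suppression to the hard wall. The Planck factor arises because the disk acts as a linear spring in series with the exponential wall, so that the force rises according to $\nu+\ln\nu=\alpha t$. The same function produces a Planck spectrum in the theory of moving mirrors [16].

These results suggest an explanation of the anomaly in [2]. The runs at $v=0.01c$ and $0.001c$ have $\alpha=5$ and $0.5$. In the slower run the Planck factor is of order $\omega_j\mathrm e^{-4\pi\omega_j}$, so the hysteresis should almost vanish. The wall thickness $1/a$ is then comparable to the compression $v\sqrt L$, and (7) differs appreciably from the Hertzian law. This difference is conservative, so it persists at $\dot h=0$ without any thermal deformation.

This comparison is only qualitative. In those runs $L\le7$ and the number of modes is finite, and we have not estimated the constants in our error terms. Our theorems do not cover $av\to0$. Theorem 2 controls the time integral of the force, not its instantaneous value.

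## 9. Conclusion

We have analyzed the slow impact of an elastic disk for all walls with $av\ge\alpha_0$, and obtained three results.

(i) The COR obeys (4), in which each mode carries a Planck factor set by $av$.

(ii) For a hard wall the COR tends to 1 nonmonotonically, and the upper envelope of $1-e$ is $2C_\sigma/[\ln(c/v)]^2$.

(iii) The center of mass follows the conservative force law (7), which reduces to the Hertzian law for a hard wall.

## Appendix. Regularity and the cutoff of the potential

Let $V_n$ be the modified wall potential of §2. It is positive, decreasing and convex, with bounded third derivative. It satisfies $-V_n'\le aV_n\le aV_0\mathrm e^{-ay}$.

Truncate (2) to finitely many modes, and put $E_1=E(\dot u)+\frac1{2\pi}\int V_n''(y)\dot y^2d\phi$. The initial deformation is an equilibrium, so $E_1(t_0)$ is bounded independently of the truncation. The trace and Ladyzhenskaya inequalities give
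$$\dot E_1=\frac1{2\pi}\int V_n'''(y)\,\dot y^3d\phi\le C'\|\dot u\|\,\|\dot u\|_{H^1}^2\le C''(1+E_1).$$
These constants may depend on $a$ and $n$, but not on the truncation.

By compactness, a subsequence converges to a global solution with $\dot u\in H^1$ and $\ddot u\in L^2$, locally uniformly in time. Elliptic regularity gives $u\in H^2$ near $O$. This justifies the conservation of energy and the test functions used in §6. The theorems apply to every solution with this regularity.

Equation (15) remains exact when $a^{-1}\int p\,dx$ is read as the wall energy. Lemma 3 and the monotonicity in §6.4 use only the properties of $V_n$ listed above.

The exact exponential form is needed only on the finite interval $[t_1,t_2]$. There $y$ is bounded in $H^{1/2}$ of the rim uniformly in $n$, so Trudinger's inequality bounds $\int\mathrm e^{-2ay}d\phi$ uniformly in $n$. The modified potential and pressure therefore differ from the exponential ones by $O(\mathrm e^{-an})$ in $L^1$, with a constant depending on $a$ and $v$.

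In (20) the difference of the pressures multiplies $\mathcal DU_y=\mathcal Dy-\mathcal D(x^2/2+u_{*y})$. The first product is $\mathcal D$ of the difference of the potentials, and we integrate it by parts. In the second product, $\mathcal D(x^2/2+u_{*y})$ is bounded independently of $n$. All additional terms in the integrated estimates thus vanish as $n\to\infty$, and for large $n$ they are absorbed in the stated errors.
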